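\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\mpr}{\mathcal{P}_2(\R^d)}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Rem}[Theorem]{Remark}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\numberwithin{equation}{section}

\title[Exact rate for the approximate Wasserstein gradients]{The exact rate of convergence for the gradients of an approximation of the squared Wasserstein distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
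Bertucci and Lions proved that the gradients of the sup-convolutions of the squared Wasserstein distance converge, along any sequence which tends to a point of differentiability. We find the speed of this convergence. When the base measure has finite Fisher information and the target has a sixth moment, we compute the leading term of the worst error, for all relative sizes of the parameter and of the distance to the base point. It depends on a single number, the integral of the cube of the jump of the optimal transport map. At the base point, no approximation with the same $C^{1,1}$ bound has a smaller leading term. We also prove dimension-free bounds for arbitrary targets, with optimal exponents under each moment assumption.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The function $\Phi=W_2^2(\cdot,\nu)$ is the natural test function for partial differential equations on $\mpr$, but it is not smooth. Bertucci and Lions \cite{BL} proposed to replace it with its sup-convolution $\Phi_\delta$, which is $C^{1,1}$ by the argument of Lasry and Lions \cite{LL}. Let $U$ and $U_\delta$ be the lifts of these functions to square integrable random variables. Their main result \cite[Theorem 5.1]{BL} is that $\nabla U_\delta(X_\delta)\to\nabla U(X)$ whenever $X_\delta\to X$ and $U$ is differentiable at $X$. In other words,
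\begin{equation}\label{eq:omega}
\omega(\delta,r):=\sup_{\|X'-X\|\le r}\|\nabla U_\delta(X')-\nabla U(X)\|
\end{equation}
tends to $0$ with $(\delta,r)$. They apply this to a Hamilton-Jacobi equation, at measures of finite Fisher information. Their proof gives no rate.

Here we determine the rate and the constant. Assume that the law $\mu=\rho\,dx$ of $X$ has finite Fisher information and that $\nu$ has a sixth moment. Let $T$ be the optimal map from $\mu$ to $\nu$, let $J$ be its jump set, and put
\[
\cJ=\int_J|T^+-T^-|^3\rho\,d\Hd .
\]
This number is finite. Theorem \ref{thm:main} states that, if it is positive, then for an explicit function $\Lambda$,
\[
\omega(\delta,r)^2\sim \cJ\delta\,\Lambda\Big(\frac{12r^2}{\cJ\delta^3}\Big)\qquad\text{as }(\delta,r)\to(0,0),
\]
with no relation imposed between $\delta$ and $r$. In particular $\omega\sim(\cJ\delta/3)^{1/2}$ for $r\ll\delta^{3/2}$, and $\omega\sim2(12\cJ^2r^2)^{1/6}$ for $r\gg\delta^{3/2}$. If $\cJ=0$, then $\omega=o(\delta^{1/2}+r^{1/3})$. No regularity of $T$ is assumed. We also bound $\omega$ for every $\nu\in\mpr$, with constants independent of the dimension. If $\nu$ has a moment of order $q\in(2,6]$, the bound is of order $\delta^{\frac{q-2}{q+2}}+r^{\frac{q-2}{2q}}$. Both exponents are optimal, and the sixth moment above cannot be replaced by a lower one.

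Our starting point is that $\nabla U_\delta$ is given by a projection on a convex set. This is the Hilbertian form of a result of Gallou\"et, Natale and Todeschi \cite{GNT}; see also Gozlan and Juillet \cite{GJ}. It reduces the question to the study of almost optimal couplings. These were estimated by Gigli \cite{Gi}, after Ambrosio, and by Li and Nochetto \cite{LN} when $T$ is Lipschitz, and by M\'erigot \cite{Me}, Ford \cite{Fo} and Wang and Wang \cite{WW} without regularity of $T$. Our bounds rely on the computation of \cite{WW}, which we localize in the size of $T$. The exponent $1/3$ is known in neighbouring questions, namely quantitative uniqueness of plans \cite{Fo} and stability with respect to the target \cite{OA,LM}. To go from exponents to an equivalent, we show that almost optimal couplings act, to leading order, only across $J$, and we solve the resulting one dimensional problem. That superlinear quantities detect only the jumps of a $BV$ function is familiar from the work of Poliakovsky \cite{Po}.

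We begin with the projection formula and the dimension-free bounds. We then describe almost optimal couplings and deduce the exact rate. The last section deals with optimality.

\section{Preliminaries}
\subsection{The Wasserstein distance}
Let $(\Omega,\mathcal A,\PP)$ be a standard atomless probability space and $H=L^2(\Omega,\R^d)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For a random variable $Z$, the notation $Z\sim\mu$ means that its law $\mathcal L(Z)$ is $\mu$. We write $M_q(\nu)=\int|y|^qd\nu$, and $\E[Z;B]=\E[Z\one_B]$. If the lift $\tilde\Psi(Z)=\Psi(\mathcal L(Z))$ of $\Psi:\mpr\to\R$ is $C^1$, there is a map $D_\mu\Psi(\mu,\cdot)$ such that $\nabla\tilde\Psi(Z)=D_\mu\Psi(\mu,Z)$ for all $Z\sim\mu$, see \cite[Section 5.2]{CD}.

Fix $\nu\in\mpr$ and let $K\subset H$ be the closed convex hull of $\{V\in H: V\sim\nu\}$. By \cite[Lemma 2.1]{BL},
\begin{equation}\label{eq:U}
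U(Z):=W_2^2(\mathcal L(Z),\nu)=\inf_{V\sim\nu}\|Z-V\|^2=\|Z\|^2+M_2(\nu)-2\max_{V\in K}\langle Z,V\rangle .
\end{equation}

\begin{Lemma}\label{lem:K}
The conditional expectations $\E[\tilde Y|\mathcal A]$, where $\tilde Y\sim\nu$ is defined on $\Omega\times[0,1]$, form a dense subset of $K$.
\end{Lemma}
\begin{proof}
For all $Z\in H$ we have $\E|Z-\tilde Y|^2\ge U(Z)$, that is $\E[Z\cdot\tilde Y]\le\max_K\langle Z,\cdot\rangle$. So $\E[\tilde Y|\mathcal A]\in K$ by the Hahn-Banach theorem. Every finite convex combination of variables of law $\nu$ has this form.
\end{proof}

\subsection{The transport map and its jumps}
Throughout, $\mu=\rho\,dx\in\mpr$ and $X\sim\mu$. By Brenier's theorem \cite{Br}, there is a lower semi-continuous convex function $\phi:\R^d\to(-\infty,\infty]$ whose gradient sends $\mu$ to $\nu$. Let $O$ be the interior of its domain, let $T$ be a Borel selection of $\partial\phi$ on $O$, and set $Y=T(X)$. The optimal coupling is unique and is given by a map, so $U$ is differentiable at $X$ and $\nabla U(X)=2(X-Y)$, see \cite[Theorem 3.2]{AJ}. We set
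\[
D(x,y)=\phi(x)+\phi^*(y)-x\cdot y\ge0,\qquad g(V)=\langle X,Y-V\rangle,\qquad h(V)=2\langle Y,Y-V\rangle .
\]
The functions $\phi$ and $\phi^*$ have affine minorants and $D(X,Y)=0$, so $\phi(X)$ and $\phi^*(Y)$ are integrable. Hence, for $V=\E[\tilde Y|\mathcal A]$ with $\tilde Y\sim\nu$,
\begin{equation}\label{eq:gh}
g(V)=\E[D(X,\tilde Y)],\qquad h(V)=\E|\tilde Y-Y|^2 .
\end{equation}
By convexity and Fatou's lemma, $\E[D(X,V)]\le g(V)$ for all $V\in K$.

Let $J$ be the set of $\xi\in O$ at which $\partial\phi(\xi)$ is a segment $[T^-(\xi),T^+(\xi)]$ of length $j(\xi)>0$, and let $n=(T^+-T^-)/j$. The blow-up of $\phi$ at a point is the support function of its sub-differential. Thus $J$ is the approximate jump set of $T\in BV_{loc}(O)$, with traces $T^\pm$ and normal $n$. We use the following facts from \cite[Theorems 2.56 and 3.78, Proposition 3.92]{AFP}.
\begin{itemize}
\item $J$ is countably $\Hd$-rectifiable, and $n$ is normal to it $\Hd$-almost everywhere.
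\item If a Borel set $B\subset O$ is $\sigma$-finite for $\Hd$, the non-negative measure $\Delta\phi$ satisfies $\Delta\phi(B)=\int_{B\cap J}j\,d\Hd$.
\item For a finite measure $m$, the set $\{z:\limsup_{a\to0}a^{1-d}m(B(z,a))>0\}$ is $\sigma$-finite for $\Hd$.
\item $\Hd$-almost every point is a Lebesgue point of a given function in $W^{1,1}(\R^d)$.
\end{itemize}

\subsection{Assumptions}
Our bounds hold under the condition
\begin{equation}\tag{H1}\label{H1}
\rho\le\bar\rho\ \text{ for some }\bar\rho\in W^{1,1}(\R^d)\text{ which vanishes a.e. outside }O.
\end{equation}
For $R\in(0,\infty]$ we then write
\[
A_R=\int_O(|T|\wedge R)^3|\nabla\bar\rho|\,dx,\qquad A=A_\infty,\qquad \tau_R=\int_{|y|>R}|y|^2d\nu .
\]
For the exact rate we ask in addition that
\begin{equation}\tag{H2}\label{H2}
A<\infty,\ \text{ and $\Hd$-almost every point of $J$ is a Lebesgue point of }\rho .
\end{equation}
We then define $\cJ=\int_Jj^3\rho\,d\Hd$ by means of the Lebesgue values of $\rho$.

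Suppose that $\rho\in W^{1,1}(\R^d)$ has finite Fisher information $\cI(\mu)=\int|\nabla\rho|^2/\rho$. Then \eqref{H1} holds with $\bar\rho=\rho$, and $A^2\le\cI(\mu)M_6(\nu)$. So \eqref{H2} holds as soon as $M_6(\nu)<\infty$. Suppose instead that $\rho$ is bounded and that $\mu,\nu$ have compact supports. Then we can take $\phi$ Lipschitz on $\R^d$ and $\bar\rho\in C_c^\infty$, and only the condition on Lebesgue points remains. It holds for instance if $\rho$ is continuous.

\section{The approximation}
For $\delta\in(0,1)$, the approximation of \cite{BL} and its lift are
\[
\Phi_\delta(\mu')=\sup_{\mu''\in\mpr}\Big\{W_2^2(\mu'',\nu)-\frac1\delta W_2^2(\mu'',\mu')\Big\},\qquad
U_\delta(X')=\sup_{Z\in H}\Big\{U(Z)-\frac1\delta\|Z-X'\|^2\Big\}.
\]
Let $P_K$ be the projection on $K$. The next statement is the barycentric formulation of \cite{GNT}, written in $H$.

\begin{Prop}\label{prop:proj}
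For all $X'\in H$,
\begin{gather*}
(1-\delta)U_\delta(X')=(1-\delta)M_2(\nu)+\|X'\|^2+\min_{V\in K}\big\{\delta\|V\|^2-2\langle X',V\rangle\big\},\\
\nabla U_\delta(X')=\frac{2}{1-\delta}\big(X'-P_K(X'/\delta)\big).
\end{gather*}
If $\delta\le1/2$, then $\nabla U_\delta$ is $2/\delta$-Lipschitz.
\end{Prop}
\begin{proof}
The minimum is reached at $V=P_K(X'/\delta)$, which satisfies
\begin{equation}\label{eq:vi0}
\langle X'-\delta V,V-W\rangle\ge0\qquad\text{for all }W\in K.
\end{equation}
By \eqref{eq:U}, $U(Z)-\delta^{-1}\|Z-X'\|^2\le\|Z\|^2+M_2(\nu)-2\langle Z,V\rangle-\delta^{-1}\|Z-X'\|^2$. The right side is maximal at $Z=(X'-\delta V)/(1-\delta)$, where the two sides agree by \eqref{eq:vi0}. This gives the first formula. The minimum equals $\delta\operatorname{dist}(X'/\delta,K)^2-\delta^{-1}\|X'\|^2$, whose gradient is $-2V$. This gives the second one. The last claim follows since $2P_K-\mathrm{Id}$ is $1$-Lipschitz.
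\end{proof}

Define
\[
e(\delta,r)=\sup_{\|X'-X\|\le r}\|P_K(X'/\delta)-Y\| .
\]
With $V=P_K(X'/\delta)$ we have $\nabla U_\delta(X')-\nabla U(X)=\frac2{1-\delta}\big(Y-V+X'-X+\delta(X-Y)\big)$. Therefore
\begin{equation}\label{eq:omegae}
\Big|\omega(\delta,r)-\frac{2}{1-\delta}e(\delta,r)\Big|\le\frac2{1-\delta}\big(r+\delta W_2(\mu,\nu)\big),
\end{equation}
and it suffices to study $e$. We shall use \eqref{eq:vi0} in the equivalent form
\begin{equation}\label{eq:vi}
g(V)-g(W)-\frac\delta2\big(h(V)-h(W)\big)+\delta\langle V-Y,V-W\rangle\le\langle X'-X,V-W\rangle .
\end{equation}

\section{Dimension-free bounds}
\subsection{Estimates on almost optimal couplings}
For $R_0=0$, and with $|T|\wedge R$ replaced by $R$, the computation in the next proof is that of Wang and Wang \cite{WW}. We keep the weight $|T|$ in order to reach optimal moment conditions, and we introduce $R_0$ in order to control the tails.

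\begin{Lemma}\label{lem:HL}
Assume \eqref{H1}. Let $0\le R_0<R\le\infty$, $t>0$ and $f(y)=\frac12(|y|-R_0)_+^2$. For every square integrable $\R^d$-valued variable $M$ on $\Omega\times[0,1]$,
\[
\E\big[(f(Y)-f(M))_+;|Y|\le R\big]\le\frac1t\E[D(X,M)]+\frac t6\int_O(|T|\wedge R-R_0)_+^3|\nabla\bar\rho|\,dx .
\]
\end{Lemma}
\begin{proof}
Call $I$ the last integral. We may assume that $R<\infty$, by monotone convergence, and that $\PP(|Y|\le R)>0$. For $\kappa>0$ and $s\ge0$, let
\[
\psi(s,x)=\max_{|y|\le R}\Big\{x\cdot y-\phi^*(y)-\frac\kappa2|y|^2-sf(y)\Big\}.
\]
By strong concavity, the maximizer $p(s,x)$ is unique and Lipschitz in $(s,x)$. So $\psi$ is convex and $C^{1,1}$, with $\nabla_x\psi=p$ and $\partial_s\psi=-f(p)$. For $x\in O$, the point $T(x)$ maximizes $x\cdot y-\phi^*(y)$, and the penalization is strictly increasing in $|y|$. Hence $|p(s,x)|\le|T(x)|\wedge R$.

The field $\Gamma(y)=\frac13(|y|-R_0)_+^3\,y/|y|$ is $C^1$, and $D\Gamma\ge\nabla f\otimes\nabla f$ as symmetric matrices. Since $D_x^2\psi\ge0$, we have almost everywhere
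\[
0\le\partial_s^2\psi=\nabla f(p)\cdot D^2_x\psi\,\nabla f(p)\le\operatorname{div}_x\big(\Gamma(p)\big).
\]
An integration by parts gives $\int\bar\rho\,\partial_s^2\psi\,dx\le I/3$ for almost every $s$. By Taylor's formula, the function $\alpha(x)=\psi(t,x)-\psi(0,x)+tf(p(0,x))\ge0$ thus satisfies $\E[\alpha(X)]\le t^2I/6$.

Let $x\in O$ and $|y|\le R$. We have $\psi(0,x)\le\phi(x)$ and $\psi(t,x)\ge\phi(x)-D(x,y)-\kappa R^2/2-tf(y)$. Therefore
\[
t\big(f(p(0,x))-f(y)\big)_+\le\alpha(x)+D(x,y)+\kappa R^2/2 .
\]
This also holds for $|y|>R$, since the left side is then $0$. Take $(x,y)=(X,M)$ and integrate. As $\kappa\to0$, $p(0,X)\to Y$ almost surely on $\{|Y|\le R\}$, and Fatou's lemma concludes.
\end{proof}

\begin{Prop}\label{prop:coer}
Assume \eqref{H1} and let $t>0$. For all $M\in K$ and $R\in(0,\infty]$,
\begin{equation}\label{eq:coer}
\|Y\|^2-\|M\|^2\le\frac2t\,g(M)+\frac t3A_R+\tau_R .
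\end{equation}
For all $\tilde Y\sim\nu$ on $\Omega\times[0,1]$ and $R\in(0,\infty)$,
\begin{equation}\label{eq:tail}
\E\big[|\tilde Y-Y|^2;|Y|\vee|\tilde Y|\ge R\big]\le\frac{64}t\E[D(X,\tilde Y)]+22\,t\int_O(|T|-R/4)_+^3|\nabla\bar\rho|\,dx .
\end{equation}
\end{Prop}
\begin{proof}
The first estimate follows from Lemma \ref{lem:HL} with $R_0=0$. For the second one, use the lemma without upper truncation, with $R_0=R/4$ and $M=(Y+\tilde Y)/2$. We have $D(X,M)\le D(X,\tilde Y)/2$. Since $Y$ and $\tilde Y$ have the same law, $f(Y)-f(M)$ has the same expectation as
\[
\frac{f(Y)+f(\tilde Y)}2-f(M)=\frac12\int_0^1\big(s\wedge(1-s)\big)\frac{d^2}{ds^2}f\big(Y+s(\tilde Y-Y)\big)\,ds\ge0 .
\]
If an end point of $[Y,\tilde Y]$ has norm at least $R$, the quarter of this segment next to the end point of larger norm lies in $\{|y|\ge R/2\}$. There $D^2f\ge\frac12\mathrm{Id}$. The last display is then at least $|\tilde Y-Y|^2/128$, and \eqref{eq:tail} follows.
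\end{proof}

\subsection{Bounds on the gradients}
\begin{Theorem}\label{thm:bound}
Assume \eqref{H1}. For all $\delta\in(0,1)$, $r\ge0$ and $R\in(0,\infty]$,
\[
e(\delta,r)\le\sqrt{\frac{A_R\,\delta}3}+4(A_R\,r)^{1/3}+2\sqrt{\tau_R}.
\]
\end{Theorem}
\begin{proof}
Let $\|X'-X\|\le r$ and $V=P_K(X'/\delta)$. Write $e=\|V-Y\|$ and $\sigma=\|Y\|^2-\|V\|^2=h(V)-e^2$, and note that $\sigma\ge0$. Taking $W=Y$ in \eqref{eq:vi} gives
\begin{equation}\label{eq:g}
2g(V)\le2re+\delta\sigma-\delta e^2 .
\end{equation}
Let $t\ge\delta$, $B=\frac t3A_R+\tau_R$ and $\theta=\frac{t+\delta}{2t}\le1$. Apply \eqref{eq:coer} to $M=Y+\theta(V-Y)$ to get
\[
\theta\sigma+\theta(1-\theta)e^2\le\frac\theta t\big(2re+\delta\sigma-\delta e^2\big)+B .
\]
Since $\delta\le t$ and $1-\theta+\delta/t=\theta$, this yields $(\theta e)^2\le\frac{2r}t\theta e+B$. Hence
\begin{equation}\label{eq:et}
e\le\frac{4r}{t+\delta}+\frac{2t}{t+\delta}\Big(\frac t3A_R+\tau_R\Big)^{1/2}\qquad\text{for all }t\ge\delta .
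\end{equation}
For $t=\delta+s$ we have $\frac{2t}{t+\delta}\sqrt t\le\sqrt t+s/\sqrt t\le\sqrt\delta+2\sqrt s$. It remains to note that $\inf_{s>0}\{4r/s+2\sqrt{sA_R/3}\}\le4(A_Rr)^{1/3}$.
\end{proof}

We translate this bound to $\mpr$, in the setting of the Hamilton-Jacobi equation of \cite{BL}.

\begin{Cor}\label{cor:fisher}
Assume that $\cI=\cI(\mu)$ and $m=M_q(\nu)^{1/q}$ are finite, where $2<q\le6$. Let $\delta\le1/2$, let $\gamma$ be any coupling of $\mu$ with some $\mu'\in\mpr$, and let $r^2=\int|x-y|^2d\gamma$. Then
\begin{multline*}
\Big(\int|D_\mu\Phi_\delta(\mu',y)-2(x-T(x))|^2\gamma(dx,dy)\Big)^{1/2}\\
\le12\,m\big(\delta m\sqrt{\cI}\big)^{\frac{q-2}{q+2}}+28\,m\big(r\sqrt{\cI}\big)^{\frac{q-2}{2q}}+4r+4\delta W_2(\mu,\nu).
\end{multline*}
The right side also bounds $\omega(\delta,r)$, for every $r\geq 0$.
\end{Cor}
\begin{proof}
We may assume $m>0$, since otherwise $e=0$. With $\bar\rho=\rho$ we have $A_R\le\sqrt{\cI}\,m^{q/2}R^{3-q/2}$ and $\tau_R\le m^qR^{2-q}$. Put $z=tm\sqrt{\cI}$ and take $R=mz^{-2/(q+2)}$ in \eqref{eq:et}. This gives
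\[
e(\delta,r)\le4r/t+3mz^{\frac{q-2}{q+2}}.
\]
Choose $t=\delta\vee t_0$, where $t_0m\sqrt{\cI}=(r\sqrt{\cI})^{\frac{q+2}{2q}}$, and use \eqref{eq:omegae}. This bounds $\omega$ for every $X\sim\mu$. Finally, realize $\gamma$ as the law of a pair $(X,X')$.
\end{proof}

\begin{Rem}
We always have $A_R\le R^3\sqrt{\cI(\mu)}$ when $\bar\rho=\rho$. So for any $\nu\in\mpr$, the convergence $\omega\to0$ is uniform on the sets where $\cI(\mu)+M_2(\mu)$ is bounded.
\end{Rem}

\section{Almost optimal couplings near the jump set}
In this section we assume \eqref{H1} and \eqref{H2}.

\subsection{Coordinates near the jump set}\label{sec:coord}
We call a compact set $\Sigma\subset J$ \emph{regular} if it is a disjoint union of finitely many compact sets $\Sigma_i$ with the following properties.
\begin{itemize}
\item $\Sigma_i$ lies in the graph of a Lipschitz function over $n_i^\perp$, for some unit vector $n_i$.
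\item For a suitable labelling of the end points, $T^\pm$ are continuous on $\Sigma$ and $n\cdot n_i>0$ on $\Sigma_i$.
\item The restriction of $\rho$ to $\Sigma$ is continuous, and $a^{-d}\int_{B(\xi,a)}|\rho-\rho(\xi)|\,dx\to0$ as $a\to0$, uniformly in $\xi\in\Sigma$.
\end{itemize}
By rectifiability and the theorems of Lusin and Egorov, there is a sequence of regular sets $\Sigma^l$ such that $\one_{\Sigma^l}\to1$ $\Hd$-almost everywhere on $J$, and $n\cdot n_i\ge1-1/l$ on the pieces of $\Sigma^l$.

Fix a regular set $\Sigma$ and $L\ge1$. On $\Sigma_i$ let $w=j\,n_i/(n\cdot n_i)$, so that $w\cdot(T^+-T^-)=j^2$. For small $\eps$, the map
\[
x_\eps(\xi,s)=\xi+\eps s\,w(\xi),\qquad(\xi,s)\in\Sigma\times[-L,L],
\]
is a bijection onto a compact set $\Sigma_\eps\subset O$. Fubini's theorem in the direction $n_i$ and the area formula give
\begin{equation}\label{eq:jac}
dx=\eps\,j(\xi)\,ds\,d\Hd(\xi)\qquad\text{on }\Sigma_\eps .
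\end{equation}
In particular the reflection $x=x_\eps(\xi,s)\mapsto\hat x=x_\eps(\xi,-s)$ preserves the Lebesgue measure. As $\eps\to0$,
\begin{equation}\label{eq:conv}
\begin{aligned}
\rho(x_\eps(\xi,s))&\to\rho(\xi)&&\text{in }L^1(\Sigma\times[-L,L]),\\
T(x_\eps(\xi,s))&\to T^{\pm}(\xi)&&\text{pointwise and boundedly, for }\pm s>0 .
\end{aligned}
\end{equation}
For the first limit, cover $\Sigma$ with $O(\eps^{1-d})$ balls of radius $\eps$ centered on $\Sigma$, and use \eqref{eq:jac} with the third property of $\Sigma$. For the second one, any cluster point $y$ lies in $\partial\phi(\xi)$ and satisfies $\pm(y-T^\pm(\xi))\cdot w\ge0$ by monotonicity. So it equals $T^\pm(\xi)$.

On the event $\{X=x_\eps(\xi,s)\}$ we set
\begin{equation}\label{eq:uN}
u=|s|,\qquad N=-\operatorname{sign}(s)\big(T^+(\xi)-T^-(\xi)\big),
\end{equation}
and we set $u=0$, $N=0$ on $\{X\notin\Sigma_\eps\}$. Thus $u$ is a rescaled distance to $J$, and $N$ is the jump which $T$ makes when $X$ crosses $J$.

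\subsection{Reduction to one dimension}
The next result says that the elements of $K$ with $g=O(\eps^2)$ are close to $Y+\zeta N$ for some $\zeta$ with values in $[0,1]$, and that every $\zeta$ which is a function of $u$ can be realized.

\begin{Prop}\label{prop:layer}
We have $\cJ\le4A$. Moreover, for each small $\eps>0$ there are bounded random variables $u\ge0$ and $N\in H$ such that, with the notation $\E_*[Z]=\eps^{-1}\E[|N|^2Z]$, the following holds along any sequence $\eps\to0$.
\begin{enumerate}
\item[(a)] If $f:[0,\infty)\to\R$ is Borel, bounded and has bounded support, then $\E_*[f(u)]\to2\cJ\int_0^\infty f$.
\item[(b)] If $\theta:[0,\infty)\to[0,1]$ is Borel, there are $W=W_\eps\in K$ such that
\begin{gather*}
\|W-Y-\theta(u)N\|^2=o(\eps),\\
h(W)=\eps\E_*[\theta(u)]+o(\eps),\qquad g(W)=\eps^2\E_*[u\theta(u)]+o(\eps^2).
\end{gather*}
\item[(c)] If $V=V_\eps\in K$ and $g(V)=O(\eps^2)$, there are random variables $\zeta=\zeta_\eps:\Omega\to[0,1]$ such that
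\begin{gather*}
\|V-Y-\zeta N\|^2=o(\eps),\\
h(V)\le\eps\E_*[\zeta]+o(\eps),\qquad g(V)\ge\eps^2\E_*[u\zeta]-o(\eps^2).
\end{gather*}
\end{enumerate}
\end{Prop}
\begin{proof}
We first use \eqref{eq:uN} with fixed $\Sigma$ and $L$, and we let them grow in the last step.

\emph{Step 1: exchanging mass across $\Sigma$.} Let $\cJ_\Sigma=\int_\Sigma j^3\rho\,d\Hd$. By \eqref{eq:jac} and \eqref{eq:conv}, $\mu(\Sigma_\eps)=O(\eps)$ and
\begin{equation}\label{eq:a}
\E_*[f(u)]\to2\cJ_\Sigma\int_0^Lf,\qquad\text{uniformly over }|f|\le1 .
\end{equation}
Given $\theta$, define $\pi:\R^d\to[0,1]$ by
\[
\pi(x)\rho(x)=\theta(|s|)\big(\rho(x)\wedge\rho(\hat x)\big)\qquad\text{for }x=x_\eps(\xi,s),
\]
with $\pi=0$ outside $\Sigma_\eps\cap\{\rho>0\}$. On $\Omega\times[0,1]$, let $\tilde X$ be $\hat X$ with probability $\pi(X)$ conditionally on $\mathcal A$, and $X$ otherwise. Since $\pi\rho$ is invariant under the reflection, the law of $(X,\tilde X)$ is symmetric. Thus $T(\tilde X)\sim\nu$, and
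\[
W=\E[T(\tilde X)|\mathcal A]=Y+\pi(X)\big(T(\hat X)-Y\big)
\]
belongs to $K$ by Lemma \ref{lem:K}. By \eqref{eq:gh} and by symmetry,
\[
h(W)=\int\pi\rho\,|T(\hat x)-T(x)|^2dx,\qquad g(W)=\frac12\int\pi\rho\,(x-\hat x)\cdot\big(T(x)-T(\hat x)\big)dx .
\]
We have $\rho(x)|\pi(x)-\theta(|s|)|\le|\rho(x)-\rho(\hat x)|$ and $x-\hat x=2\eps sw$. So \eqref{eq:jac} and \eqref{eq:conv} give the three estimates of (b), uniformly in $\theta$.

Now take $\theta(u)=(\frac12-u)_+$. We apply \eqref{eq:coer} with $M=W$, $t=\eps$, $R=\infty$, and we use $\|Y\|^2-\|W\|^2=h(W)-\|W-Y\|^2$. In the limit,
\[
\frac{\cJ_\Sigma}{12}=2\cJ_\Sigma\int_0^{1/2}(\theta-\theta^2-2u\theta)\,du\le\frac A3 .
\]
Hence $\cJ\le4A$ by Fatou's lemma, and $\cJ_{\Sigma^l}\to\cJ$.

\emph{Step 2: removing large values and small displacements.} Fix an integer $k\ge1$. Consider any $\tilde Y\sim\nu$ on $\Omega\times[0,1]$ such that $\E[D(X,\tilde Y)]<k\eps^2$, and write $Z=\tilde Y-Y$. None of the parameters chosen below depends on $\eps$ or $\tilde Y$.

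Since $A<\infty$, \eqref{eq:tail} with $t=k^2\eps$ provides $R$ such that $\PP(|Y|\le R)>0$ and
\begin{equation}\label{eq:s1}
\E\big[|Z|^2;|Y|\vee|\tilde Y|>R\big]\le65\eps/k .
\end{equation}
The function $\phi_R(x)=\max_{|y|\le R}\{x\cdot y-\phi^*(y)\}$ is convex and $R$-Lipschitz. With $(\mathbf e_i)$ the canonical basis and $a>0$, put
\[
Q_a(x)=\sum_{i=1}^d\big(\phi_R(x+a\mathbf e_i)+\phi_R(x-a\mathbf e_i)-2\phi_R(x)\big).
\]
Each term is non-negative. A discrete integration by parts gives
\begin{equation}\label{eq:Qint}
\int|v|\,Q_a\,dx\le dRa^2\|\nabla v\|_{L^1}\qquad\text{for }v\in W^{1,1}(\R^d).
\end{equation}
If $|T(x)|\le R$ and $|y|\le R$, then $\phi_R(x)=\phi(x)$, and $\phi_R(x+z)-\phi_R(x)$ is at least both $T(x)\cdot z$ and $y\cdot z-D(x,y)$. Using these two bounds at opposite points $z=\pm a\mathbf e_i$, we obtain
\begin{equation}\label{eq:Qpt}
a|y-T(x)|\le\sqrt d\,\big(D(x,y)+Q_a(x)\big).
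\end{equation}
With $a=\eps$, this gives $\E[|Z|;|Y|\vee|\tilde Y|\le R]\le\sqrt d\,(k+dR\|\nabla\bar\rho\|_{L^1})\eps$. So there is $\eta>0$ such that
\begin{equation}\label{eq:s2}
\E\big[|Z|^2;|Y|\vee|\tilde Y|\le R,\ |Z|<\eta\big]\le\eps/k .
\end{equation}
With $L_0=4R^2k^2$, Markov's inequality gives
\begin{equation}\label{eq:s3}
\E\big[|Z|^2;|Y|\vee|\tilde Y|\le R,\ D(X,\tilde Y)>L_0\eps\big]\le\eps/k .
\end{equation}
Outside these three events, $|Z|\le2R$ and $X$ belongs to the measurable set
\[
B_\eps=\big\{x\in O:|T(x)|\le R,\ \exists\,y,\ |y|\le R,\ |y-T(x)|\ge\eta,\ D(x,y)\le L_0\eps\big\}.
\]

\emph{Step 3: $B_\eps$ is concentrated near $J$.} We claim that if $\Sigma=\Sigma^l$ with $l$ large, and then $L$ is large, we have
\begin{equation}\label{eq:s4}
\limsup_{\eps\to0}\eps^{-1}\mu(B_\eps\setminus\Sigma_\eps)<\frac1{4R^2k}.
\end{equation}
From now on $a=4\sqrt d\,L_0\eps/\eta$. By \eqref{eq:Qpt}, $Q_a\ge L_0\eps$ on $B_\eps$. Take $\rho_1\in C_c^\infty(O)$, with support $S$. By \eqref{eq:Qint},
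\[
\mu(B_\eps\setminus\Sigma_\eps)\le C\eps\|\nabla(\bar\rho-\rho_1)\|_{L^1}+\|\rho_1\|_\infty\big|(B_\eps\cap S)\setminus\Sigma_\eps\big|,
\]
where $C$ depends only on $d,R,L_0,\eta$. We can make $\|\nabla(\bar\rho-\rho_1)\|_{L^1}$ as small as we wish: cut $\bar\rho$ off at infinity, contract it toward a point of the convex set $O$, and mollify. It is therefore enough to show that, for a fixed compact set $S\subset O$, the number $\limsup\eps^{-1}|(B_\eps\cap S)\setminus\Sigma_\eps|$ can be made arbitrarily small.

Let $x\in B_\eps\cap S$, with $y$ as in the definition of $B_\eps$. The convex function $\chi(z)=\phi(x+z)-\phi(x)-T(x)\cdot z$ is non-negative, vanishes at $0$, and satisfies $\chi(z)\ge(y-T(x))\cdot z-\eta a/4$. So it is at least $\eta a/4$ on a fixed proportion of the sphere $\{|z|=a\}$. The divergence theorem and convexity, applied after mollification, give for small $\eps$
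\begin{equation}\label{eq:dens}
\Delta\phi(\bar B(x,a))\ge\frac1a\int_{|z|=a}\chi\,d\Hd\ge c\,a^{d-1},
\end{equation}
where $c>0$ depends only on $d$ and $\eta$.

Let $S'\subset O$ be a compact neighbourhood of $S$, and let $m$ be the restriction of $\Delta\phi$ to $S'\setminus\Sigma$. Let $F_\eps$ be the set of $x\in B_\eps\cap S$ with $\operatorname{dist}(x,\Sigma)>a$. On $F_\eps$, \eqref{eq:dens} holds with $m$ in place of $\Delta\phi$. By Fubini's theorem,
\[
c\,a^{d-1}|F_\eps|\le\int_{F_\eps}m(\bar B(x,a))\,dx\le|B(0,1)|\,a^d\,m\big(\{z:m(\bar B(z,2a))\ge c\,a^{d-1}\}\big).
\]
By Fatou's lemma, the upper limit of the last factor is at most the mass which $m$ gives to its points of positive upper $(d-1)$-density. These points form a $\sigma$-finite set for $\Hd$. Hence
\[
\limsup_{\eps\to0}\eps^{-1}|F_\eps|\le C\int_{(J\cap S')\setminus\Sigma}j\,d\Hd,
\]
with $C$ independent of $\Sigma$. The right side tends to $0$ along $\Sigma^l$, because $\Delta\phi(S')<\infty$.

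It remains to consider, for fixed $\Sigma$, the points within distance $a$ of some $\Sigma_i$. They are at distance $O(\eps)$, in the direction $n_i$, from the graph which contains $\Sigma_i$. Let $\Sigma_i'$ be the projection of $\Sigma_i$ on $n_i^\perp$. If $L$ is large, those points which project into $\Sigma_i'$ belong to $\Sigma_\eps$. The others project into $\{0<\operatorname{dist}(\cdot,\Sigma_i')\le a\}$, whose measure in $n_i^\perp$ tends to $0$. So they fill a volume $o(\eps)$. This proves \eqref{eq:s4}.

\emph{Step 4: the coupling inside $\Sigma_\eps$.} Take $\Sigma$ and $L$ as in Step 3, and let
\[
G=\{X\in\Sigma_\eps,\ |\tilde Y|\le R,\ D(X,\tilde Y)\le L_0\eps\}.
\]
By \eqref{eq:s1}, \eqref{eq:s2}, \eqref{eq:s3} and \eqref{eq:s4}, $\E[|Z|^2;G^c]\le68\eps/k$ for small $\eps$.

On $G$, write $X=x_\eps(\xi,s)$ and $Y^0=T^{\operatorname{sign}(s)}(\xi)$. The distance from $\tilde Y$ to the segment $\partial\phi(\xi)=[Y^0,Y^0+N]$ is bounded by a deterministic $o(1)$. Indeed, if $\xi_\eps\to\xi$, $y_\eps\to y$ and $D(x_\eps(\xi_\eps,s_\eps),y_\eps)\to0$, then $D(\xi,y)=0$ by lower semi-continuity, so $y\in\partial\phi(\xi)$; and $T^\pm$ are continuous on the compact set $\Sigma$. Let $Y^0+\tilde\zeta N$ be the projection of $\tilde Y$ on this segment, and set $\tilde\zeta=0$ on $G^c$. Since $\mu(\Sigma_\eps)=O(\eps)$, \eqref{eq:conv} gives $\E[|Z-\tilde\zeta N|^2;G]=o(\eps)$. As $\tilde\zeta^2\le\tilde\zeta$, we deduce
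\[
\E|Z-\tilde\zeta N|^2\le68\eps/k+o(\eps),\qquad \E|Z|^2\le\E[\tilde\zeta|N|^2]+68\eps/k+o(\eps).
\]
On $G$ we also have $\phi(X)\ge\phi(\xi)+Y^0\cdot(X-\xi)$ and $\phi^*(\tilde Y)\ge\xi\cdot\tilde Y-\phi(\xi)$. Hence, uniformly on $G$,
\[
D(X,\tilde Y)\ge(Y^0-\tilde Y)\cdot(X-\xi)=\eps u\tilde\zeta|N|^2+o(\eps).
\]
It follows that $\E[D(X,\tilde Y)]\ge\eps\E[u\tilde\zeta|N|^2]-o(\eps^2)$. All these remainders are uniform in $\tilde Y$.

Set $V=\E[\tilde Y|\mathcal A]$ and $\zeta=\E[\tilde\zeta|\mathcal A]$, and use \eqref{eq:gh} and Jensen's inequality. For small $\eps$, the estimates of (c) hold with $69\eps/k$ and $69\eps^2/k$ in place of $o(\eps)$ and $o(\eps^2)$. By Lemma \ref{lem:K}, they hold with $70$ instead of $69$ for every $V\in K$ such that $g(V)<k\eps^2$.

\emph{Step 5: conclusion.} For each $k$, choose $\Sigma=\Sigma^l$ and $L$ as in Step 3, with $l,L\ge k$. Choose $\eps_k\downarrow0$ such that, for $\eps\le\eps_k$, the conclusion of Step 4 holds and the normalized errors in \eqref{eq:a} and (b) are at most $1/k$. We use the $k$-th pair $(u,N)$ when $\eps_{k+1}<\eps\le\eps_k$.
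\end{proof}

\section{Convergence of the gradients}
We can now prove the main result. Define the increasing $C^0$ function
\[
\Lambda(s)=\begin{cases}
\frac13(1+\sqrt s)^2&\text{if }0\le s\le1,\\[2pt]
\frac43\big(\sqrt{2+2s}-1\big)&\text{if }1\le s\le7,\\[2pt]
4\big((1+s)^{1/3}-1\big)&\text{if }s\ge7 .
\end{cases}
\]

\begin{Theorem}\label{thm:main}
Assume that $\cI(\mu)<\infty$ and $M_6(\nu)<\infty$, or more generally that \eqref{H1} and \eqref{H2} hold. Then $\cJ\le4A<\infty$. Let $(\delta,r)\to(0,0)$ with $\delta>0$ and $r\ge0$. If $\cJ>0$, then
\[
\sup_{\|X'-X\|\le r}\|\nabla U_\delta(X')-\nabla U(X)\|^2=(1+o(1))\,\cJ\delta\,\Lambda\Big(\frac{12r^2}{\cJ\delta^3}\Big).
\]
If $\cJ=0$, the left side is $o(\delta+r^{2/3})$.
\end{Theorem}
\begin{proof}
The bound on $\cJ$ is in Proposition \ref{prop:layer}. Let $\eps=\delta+r^{2/3}$. It suffices to work along a sequence for which $\delta/\eps\to\beta\in[0,1]$, so that $r^2/\eps^3\to(1-\beta)^3$. By Theorem \ref{thm:bound} and \eqref{eq:omegae}, $e(\delta,r)=O(\sqrt\eps)$ and $\omega^2=4e^2+o(\eps)$.

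\emph{Step 1: the limit inequality.} Take any sequence $X'$ with $\|X'-X\|\le r$, and let $V=P_K(X'/\delta)$. By \eqref{eq:coer} with $t=2\eps$, we have $\|Y\|^2-\|V\|^2\le g(V)/\eps+2A\eps/3$. Inserting this in \eqref{eq:g} gives $g(V)=O(\eps^2)$. Let $\zeta$ be given by Proposition \ref{prop:layer} (c). Then $\E_*[u\zeta]$ is bounded, hence so is $\E_*[\zeta]\le\E_*[\one_{u\le1}+u\zeta]$, and
\[
\eps^{-1}\|V-Y\|^2=\E_*[\zeta^2]+o(1).
\]
Let $\theta=\theta(u)$ have values in $[0,1]$ and bounded support. Use in \eqref{eq:vi} the element $W$ given by (b), and divide by $\eps^2$. With $b=u-\beta/2$, we get
\begin{equation}\label{eq:limvi}
\E_*\big[(b+\beta\zeta)(\zeta-\theta)\big]\le\eps^{-2}\langle X'-X,(\zeta-\theta)N\rangle+o(1).
\end{equation}

\emph{Step 2: the extremal profiles.} For $\lambda\ge0$, consider the functions of $u\ge0$
\[
\theta_\lambda=\begin{cases}\min\Big(1,\dfrac{\beta\,(-b)_+}{\beta^2-\lambda^2}\Big)&\text{if }\lambda<\beta,\\[6pt]\one_{\{b+\beta<\lambda\}}&\text{if }\lambda\ge\beta,\end{cases}
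\qquad v_\lambda=(b+\beta\theta_\lambda)\one_{\{\theta_\lambda>0\}} .
\]
Let $\cE(\lambda)=2\int_0^\infty\theta_\lambda^2\,du$ and $\cC(\lambda)=2\int_0^\infty v_\lambda^2\,du$. Direct integration gives
\[
\begin{array}{c|ccc}
&\lambda^2<\beta^2/2&\beta^2/2\le\lambda^2<\beta^2&\lambda\ge\beta\\[2pt]\hline\\[-9pt]
\cE(\lambda)&\dfrac{\beta^5}{12(\beta^2-\lambda^2)^2}&\dfrac{4\lambda^2-\beta^2}{3\beta}&2\lambda-\beta\\[10pt]
12\,\cC(\lambda)&\dfrac{\beta^3\lambda^4}{(\beta^2-\lambda^2)^2}&\dfrac{8\lambda^4}\beta-\beta^3&8\lambda^3-\beta^3
\end{array}
\]
Both functions are continuous, and $\cC$ is an increasing bijection of $[0,\infty)$. Eliminating $\lambda$, we find
\begin{equation}\label{eq:EC}
4\cE=\beta\Lambda(12\,\cC/\beta^3)\ \text{ if }\beta>0,\qquad \cE=(12\,\cC)^{1/3}\ \text{ if }\beta=0 .
\end{equation}

\emph{Step 3: the upper bound.} Let $\lambda>0$, $\kappa=\lambda\vee\beta$ and $\theta=(1-(b+\beta)/\kappa)_+$. We claim that for all $u\ge0$ and $z\in[0,1]$,
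\begin{equation}\label{eq:F}
F(z):=\lambda^2z^2+\kappa^2(z-\theta)^2-2\kappa(b+\beta z)(z-\theta)\le\lambda^2\theta_\lambda^2-v_\lambda^2 .
\end{equation}
If $\lambda<\beta$, then $F(z)=\lambda^2z^2+b_+^2-(b+\beta z)^2$. This function is concave. Its maximum on $[0,1]$ is reached at $\theta_\lambda$ and equals the right side of \eqref{eq:F}. If $\lambda\ge\beta$, then $F$ is convex, so it is enough to check $z=0$ and $z=1$. Put $c=b+\beta$. For $c\ge\lambda$ we have $F(0)=0$ and $F(1)=2\lambda(\lambda-c)\le0$. For $c<\lambda$ we have $F(1)=\lambda^2-c^2$ and $F(0)=(\lambda-c)(\lambda+c-2\beta)\le\lambda^2-c^2$. This proves the claim.

By Young's inequality,
\[
2\kappa\,\eps^{-2}\langle X'-X,(\zeta-\theta)N\rangle\le r^2/\eps^3+\kappa^2\E_*[(\zeta-\theta)^2].
\]
So \eqref{eq:limvi} gives $\lambda^2\E_*[\zeta^2]\le(1-\beta)^3+\E_*[F(\zeta)]+o(1)$. The sequence $X'$ was arbitrary. By \eqref{eq:F} and Proposition \ref{prop:layer} (a),
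\begin{equation}\label{eq:upper}
\limsup\frac{e(\delta,r)^2}\eps\le\cJ\cE(\lambda)+\frac{(1-\beta)^3-\cJ\cC(\lambda)}{\lambda^2}.
\end{equation}
If $\cJ=0$, we let $\lambda\to\infty$ and the proof is over. Assume now $\cJ>0$, and define $\lambda_*$ by $\cJ\cC(\lambda_*)=(1-\beta)^3$. The last term of \eqref{eq:upper} is negative for $\lambda>\lambda_*$. Letting $\lambda\downarrow\lambda_*$, we obtain $\limsup e^2/\eps\le\cJ\cE(\lambda_*)$.

\emph{Step 4: the lower bound.} Take $\lambda\in(0,\lambda_*)$, or $\lambda=0$ if $\lambda_*=0$.

Suppose first that $\beta>0$, and let $X'=X+\eps v_\lambda(u)N$. Then $\|X'-X\|^2/\eps^3\to\cJ\cC(\lambda)$, and $X'=X$ if $\lambda=0$. So $\|X'-X\|\le r$ eventually. With $\theta=\theta_\lambda$, \eqref{eq:limvi} reads
\[
\E_*\big[\beta(\zeta-\theta_\lambda)^2+b\,\zeta\one_{\{\theta_\lambda=0\}}\big]\le o(1).
\]
Since $b\ge0$ where $\theta_\lambda=0$, we get $\E_*[(\zeta-\theta_\lambda)^2]\to0$.

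If $\beta=0$, then $\lambda>0$ and $\theta_\lambda=\one_{u<\lambda}$. Let $X'=X+\eps(u+\eta)\theta_\lambda N$, with $\eta>0$ so small that $\|X'-X\|\le r$ eventually. Now \eqref{eq:limvi} reads
\[
\E_*\big[\eta(1-\zeta)\one_{u<\lambda}+u\zeta\one_{u\ge\lambda}\big]\le o(1),
\]
and again $\E_*[(\zeta-\theta_\lambda)^2]\to0$.

In both cases $\E_*[\zeta^2]\to\cJ\cE(\lambda)$. Letting $\lambda\uparrow\lambda_*$ and using Step 3, we conclude that $\omega^2/\eps\to4\cJ\cE(\lambda_*)>0$. By \eqref{eq:EC}, this is also the limit of $\eps^{-1}\cJ\delta\,\Lambda(12r^2/(\cJ\delta^3))$.
\end{proof}

In \cite[Section 3]{BL} it is shown that $\Phi_\delta(\mu)\le W_2^2(\mu,\nu)/(1-\delta)$, with equality for small $\delta$ when $T$ is bi-Lipschitz. The same number $\cJ$ measures the defect in this inequality.

\begin{Cor}\label{cor:value}
Assume \eqref{H1} and \eqref{H2}. If $\|X_\delta-X\|=o(\delta^{3/2})$, then
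\[
\lim_{\delta\to0}\frac1\delta\|\nabla U_\delta(X_\delta)-\nabla U(X)\|^2=\frac{\cJ}3 .
\]
Moreover,
\[
\Phi_\delta(\mu)=\frac{W_2^2(\mu,\nu)}{1-\delta}-\frac{\cJ}{12}\,\delta^2+o(\delta^2).
\]
\end{Cor}
\begin{proof}
The first claim follows from the case $r=0$ of the theorem, because $\nabla U_\delta$ is $2/\delta$-Lipschitz. Next, Proposition \ref{prop:proj} gives
\[
W_2^2(\mu,\nu)-(1-\delta)\Phi_\delta(\mu)=\max_{V\in K}\big\{\delta h(V)-\delta\|V-Y\|^2-2g(V)\big\},
\]
and the maximum is reached at $V=P_K(X/\delta)$. We saw that $g(V)=O(\delta^2)$. By Proposition \ref{prop:layer} (c) with $\eps=\delta$, the maximum divided by $\delta^2$ is at most
\[
\E_*[\zeta-\zeta^2-2u\zeta]+o(1)\le\E_*[(\tfrac12-u)_+^2]+o(1)=\frac{\cJ}{12}+o(1).
\]
Part (b) with $\theta=(\frac12-u)_+$ gives the opposite inequality.
\end{proof}

\begin{Rem}
For $d=1$, $\mu$ the standard Gaussian and $\nu$ uniform on $\{-1,1\}$, we have $\cJ=8\rho(0)$ and $A=2\rho(0)$. So $\cJ=4A$ and $e(\delta,0)^2\sim A\delta/3$. Thus the constant in $\cJ\le4A$ and the first constant in Theorem \ref{thm:bound} are optimal. We do not claim this for the other two constants of that theorem.
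\end{Rem}

\section{Optimality}
\subsection{Other approximations}
One may ask whether another regularization of $\Phi$ would give a smaller error at $\mu$. To order $\delta$, this is impossible without a worse $C^{1,1}$ bound.

\begin{Prop}
Assume \eqref{H1} and \eqref{H2}. For each $\delta$, let $\Psi_\delta:\mpr\to\R$ be any function whose lift has a $2/\delta$-Lipschitz gradient. Then
\[
\liminf_{\delta\to0}\frac1\delta\|\nabla\tilde\Psi_\delta(X)-\nabla U(X)\|^2\ge\frac{\cJ}3 .
\]
\end{Prop}
\begin{proof}
Let $S=D_\mu\Psi_\delta(\mu,\cdot)$. We use the coordinates of Section \ref{sec:coord} with $\eps=\delta$ and $L=1$, and we write $\rho_0(x)=\rho(x)\wedge\rho(\hat x)$. Let $B\subset\Sigma_\delta$ be a Borel set invariant under the reflection. There is a coupling of $\mu$ with itself which moves the mass $\one_B\rho_0\,dx$ from $x$ to $\hat x$ and leaves the rest in place. Realize it on $\Omega$. The Lipschitz bound gives
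\[
\int_B|S(x)-S(\hat x)|^2\rho_0\,dx\le\frac4{\delta^2}\int_B|x-\hat x|^2\rho_0\,dx .
\]
As $B$ is arbitrary, $|S(x)-S(\hat x)|\le4|s||w|$ almost everywhere on $\{\rho_0>0\}$. Put $P(x)=S(x)-2(x-T(x))$. For $s>0$ we obtain on this set
\[
|P(x)|^2+|P(\hat x)|^2\ge\frac12|P(x)-P(\hat x)|^2\ge2\big(|T(x)-T(\hat x)|-2(1+\delta)s|w|\big)_+^2 .
\]
Integrate against $\rho_0$, and use \eqref{eq:jac} and \eqref{eq:conv}. We find
\[
\liminf_{\delta\to0}\frac{\|P(X)\|^2}\delta\ge\int_\Sigma\int_0^12(j-2s|w|)_+^2\,j\rho\,ds\,d\Hd=\frac13\sum_i\int_{\Sigma_i}(n\cdot n_i)\,j^3\rho\,d\Hd .
\]
Take $\Sigma=\Sigma^l$ and let $l\to\infty$.
\end{proof}

\subsection{The assumptions on the measures}
Let $\delta\le1/2$ and $X'\sim\mu$. The error $\|\nabla U_\delta(X')-\nabla U(X')\|$ depends only on the law of $X'$, so it equals $\omega(\delta,0)$. The triangle inequality then gives
\begin{equation}\label{eq:low}
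\|\nabla U(X')-\nabla U(X)\|\le\min\Big\{2\omega(\delta,0)+\frac2\delta\|X'-X\|,\ 2\omega(\delta,\|X'-X\|)\Big\}.
\end{equation}

\begin{Prop}
Let $d\ge1$, $q\in(2,6]$ and $\eta>0$. There are $\mu,\nu$ with $\cI(\mu)<\infty$, $M_q(\nu)<\infty$ and $J=\emptyset$, and there is $c>0$, such that for small $\delta$ and $r$,
\[
\omega(\delta,r)\ge c\big(\delta^{\frac{q-2}{q+2}+\eta}+r^{\frac{q-2}{2q}+\eta}\big).
\]
Hence both exponents in Corollary \ref{cor:fisher} are optimal, and Theorem \ref{thm:main} is false if $M_6$ is replaced by $M_q$ with $q<6$.
\end{Prop}
\begin{proof}
First let $d=1$. Take $p>1$, let $\rho$ be proportional to $x^pe^{-x}$ on $O=(0,\infty)$, and let $\nu$ be the image of $\mu$ by the increasing map $T(x)=-x^{-2/q}$. Since $\int x^{-2}d\mu<\infty$, both $\cI(\mu)$ and $M_q(\nu)$ are finite.

For small $a$, let $X'=\sigma_a(X)$, where $\sigma_a$ is the decreasing $\mu$-preserving bijection of $(0,a)$, extended by the identity. Then $\|X'-X\|\le Ca^{(p+3)/2}$. As $a\to0$, $\sigma_a(ax)/a\to(1-x^{p+1})^{1/(p+1)}$ on $(0,1)$. So Fatou's lemma gives
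\[
\|\nabla U(X')-\nabla U(X)\|\ge c\,a^{\frac{p+1}2-\frac2q}.
\]
Use the first bound in \eqref{eq:low} with $a^{1+2/q}$ equal to a small multiple of $\delta$, and the second one with $Ca^{(p+3)/2}=r$. We obtain
\[
\omega(\delta,0)\ge c\,\delta^{\frac{(p+1)q-4}{2(q+2)}},\qquad\omega(\delta,r)\ge c\,r^{\frac{(p+1)q-4}{(p+3)q}} .
\]
It remains to take $p$ close to $1$. For $d>1$, take the product of $\mu$ with a Gaussian measure on $\R^{d-1}$, and the map $x\mapsto(T(x_1),0)$.
\end{proof}

\begin{Rem}
Some assumption on $\mu$ is also needed, since no rate holds at all points of differentiability. Let $d=1$, let $\nu$ be uniform on $\{-1,1\}$, and let $\rho$ be even. Take $X'=-X$ on $\{|X|\le\delta/4\}$ and $X'=X$ elsewhere. Then \eqref{eq:low} gives $\omega(\delta,0)^2\ge\mu([-\delta/4,\delta/4])$, which can tend to $0$ arbitrarily slowly.
\end{Rem}

\end{document}
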